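\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[equation]{Question}

\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\Br}{\operatorname{\mathsf{Br}}}
\newcommand{\Ch}{\operatorname{\mathsf{Ch}}}
\newcommand{\Pic}{\operatorname{\mathsf{Pic}}}
\newcommand{\Sp}{\operatorname{\mathsf{Sp}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\N}{\operatorname{\mathsf{N}}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\St}{\mathsf{P}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
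\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\mc}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Symbol length, index and generic splitting]{Bounds on the index in terms of the $p$-symbol length, and generic splitting in degree $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a $p$-special field of characteristic different from $p$, a sum of $n$ symbols in $K_2/p$ that is annihilated by an element $\{a\}$ is shown to be a sum of $n$ symbols whose first slots are annihilated by $\{a\}$.
As a consequence, the index of algebras of exponent $p^e$ over such a field is bounded in terms of $e$ and the $p$-symbol length, without any hypothesis on roots of unity. This answers two questions of Becher and Bing\"ol up to extensions of degree prime to $p$.
Finally, every element of $K_3/p$ is shown to have a $p$-generic splitting scheme of finite type, and Pfister numbers in $\I^4$ are bounded up to extensions of odd degree.

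\medskip\noindent
{\sc Classification} (MSC 2020): 16K50, 19D45, 12G05, 14F42, 11E81
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and $F$ a field. All fields of definition in this article have characteristic different from $p$.
For $r\in\nat$, we write $k_rF$ for the Milnor $K$-group $K_rF$ modulo $p$, and $\{a_1,\dots,a_r\}$ for its symbols.
If $F$ contains a primitive $p$-th root of unity $\zeta$, then two elements $b,c\in\mg F$ determine the \emph{symbol algebra} $(b,c)_F$, which has generators $i,j$ and relations $i^p=b$, $j^p=c$, $ij=\zeta ji$.
It is split if and only if $c$ is a norm from $F[T]/(T^p-b)$.

\begin{thm}[Merkurjev-Suslin]\label{MS}
Assume that $\zeta\in F$.
\begin{enumerate}[$(a)$]
\item The rule $\{b,c\}\mapsto[(b,c)_F]$ defines an isomorphism from $k_2F$ onto the $p$-torsion part $\Br_p(F)$ of the Brauer group.
\item If $K/F$ is a cyclic extension of degree $p$ with generating automorphism $\sigma$, then the kernel of $\N_{K/F}:K_2K\to K_2F$ is $(\sigma-1)K_2K$.
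\end{enumerate}
\end{thm}
\begin{proof}
See \cite{MS82}.
\end{proof}

We will identify $k_2F$ with $\Br_p(F)$ in this way.
The \emph{$m$-symbol length} $\lambda_m(F)$ is the least $n\in\nat\cup\{\infty\}$ such that every element of $\Br_m(F)$ is a sum of at most $n$ classes of cyclic algebras of degree dividing $m$.
If $F$ contains a primitive $p^e$-th root of unity, then the index of an algebra of exponent $p^e$ is at most $p^{\frac{e(e+1)}2\lambda_p(F)}$; see \cite[Proposition 2.5]{Tig84} and \cite[Theorem 2.6]{BB23}.
Becher and Bing\"ol asked whether the roots of unity are needed for a bound of this kind \cite[Question 1.4]{BB23}.

\begin{qu}\label{Q1}
Is there a bound on the index of the classes in $\Br_{p^e}(F)$ that depends only on $p$, $e$ and $\lambda_p(F)$?
\end{qu}

For $p^e=4$ they bounded the index by $2^{\lambda_2(F)+2\mu(F)}$.
Here $\mu(F)$ is the least $n$ such that, for every $\alpha\in\Br_4(F)$, the class $2\alpha$ is a sum of at most $n$ classes of quaternion algebras $(s,t)_F$ in which $s$ is a sum of two squares.
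They bounded $\mu(F)$ in terms of the $u$-invariant, and they gave a positive answer to the following question in the case where $\lambda_2(F)\leq2$; see \cite[Question 3.7]{BB23}.

\begin{qu}\label{Q2}
Does the inequality $\mu(F)\leq\lambda_2(F)$ hold?
\end{qu}

The difficulty behind both questions lies in degree $3$.
Whether a class $\beta\in\Br_p(F)$ is divisible by $p$ in $\Br(F)$ is governed by the relation $\{\zeta\}\cdot\beta=0$ in $k_3F$.
From this relation, the norm residue theorem allows one to write $\beta$ as a sum of symbols that can be divided by $p$ individually, but it gives no control over their number.

A field is \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$.
Such a field is perfect and contains $\zeta$.
We denote by $F^{(p)}$ a \emph{$p$-special closure} of $F$, that is, a $p$-special field which is a union of finite extensions of $F$ of degree prime to $p$.
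Extending scalars to $F^{(p)}$ preserves the index of $p$-primary Brauer classes.
Our main result is the following.

\begin{thm}\label{main}
Assume that $F$ is $p$-special. Let $a\in\mg F$ and let $\beta\in k_2F$ be a sum of $n$ symbols such that $\{a\}\cdot\beta=0$.
Then there exist $b_1,c_1,\dots,b_n,c_n\in\mg F$ such that
$$\beta=\sum_{i=1}^n\{b_i,c_i\}\qquad\text{and}\qquad\{a,b_i\}=0\ \text{ for }1\leq i\leq n.$$
\end{thm}

For $n=1$, this amounts to the description of the reduced norms of an algebra of degree $p$ in \cite[Theorem 12.2]{MS82}.
For $p=2$, $a=-1$ and $n\leq2$, it is contained in \cite[Proposition 3.3]{BB23}, for arbitrary fields.

In Section~\ref{S:index} we deduce that Questions \ref{Q1} and \ref{Q2} have positive answers for $p$-special fields.
Over an arbitrary field $F$, the index of an algebra of exponent $p^e$ is therefore bounded in terms of $e$ and $\lambda_p(F^{(p)})$.
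For $e=2$ the bound is $p^{3\lambda_p(F^{(p)})}$, exactly as in the presence of roots of unity.
We also show that $\lambda_p(L)\leq[L:F]\cdot\lambda_p(F)$ for every finite extension $L$ of a $p$-special field $F$.

Section~\ref{S:generic} concerns arbitrary elements $u\in k_3F$.
We show that there is an $F$-scheme of finite type whose points over $p$-special extensions of $F$ detect the vanishing of $u$.
For symbols this is the role of Rost's norm varieties \cite{SJ06}, and in degree $2$ it is that of Severi-Brauer varieties; see \cite{Kra16} for the general problem.
It follows that, up to extensions of odd degree, a quadratic form in $\I^4$ is a sum of $4$-fold Pfister forms whose number is bounded in terms of its dimension.
Pfister numbers were studied in \cite{BRV10}, where their finiteness beyond $\I^3$ is left open.

Our method produces zero-cycles of degree prime to $p$ rather than rational points.
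For fields that are not $p$-special, it does not decide Questions \ref{Q1} and \ref{Q2} with $\lambda_p(F)$ itself in place of $\lambda_p(F^{(p)})$.

The proof of Theorem~\ref{main} occupies Sections \ref{S:families}--\ref{S:proof}, and it builds on several known ideas.
The towers of projective bundles in Section~\ref{S:families} are modelled on those in Rost's chain lemma for a single symbol \cite{HW09}.
For a sum of $n$ symbols, we compute intersection numbers on them by divided difference operators for $\Sp_{2n}(\ff_p)$, in the spirit of the generalized invariants of Kac and Peterson \cite{KP85}.
The cycle in Section~\ref{S:cycle} is obtained by Voevodsky's technique of applying Steenrod operations on \v Cech simplicial schemes \cite{Voe03b,Voe11}. It is a relative of Rost's special correspondence; see \cite{KM13}.

\section{Varying the presentation of a sum of symbols}\label{S:families}

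We fix a positive integer $n$.
Let $S=\ff_p[X_1,\dots,X_n,Y_1,\dots,Y_n]$ and let $V\subseteq S$ be the space of linear forms.
We equip $V$ with the alternating form given by $\langle X_i,Y_j\rangle=\delta_{ij}$ and $\langle X_i,X_j\rangle=\langle Y_i,Y_j\rangle=0$.
For nonzero $v\in V$, let $T_v$ be the automorphism of $S$ induced by the transvection $w\mapsto w+\langle w,v\rangle v$.
These transvections generate $\Sp(V)$.
As $T_v$ is the identity modulo $v$, we may set
$$\Delta_vf=\frac{T_vf-f}{v}\quad\text{for }f\in S.$$
A \emph{word of length $r$} is an operator $\Delta_{v_1}\cdots\Delta_{v_r}$. It lowers degrees by $r$.
We set
$$\Phi=\det\left(Y_i^{p^j}-Y_iX_i^{p^j-1}\right)_{1\leq i,j\leq n}^{\,p-1}\in S\qquad\text{and}\qquad d=p(p^n-1).$$
The polynomial $\Phi$ is homogeneous of degree $(p-1)(p+\dots+p^n)=d$.

\begin{prop}\label{word}
Some word of length $d$ maps $\Phi$ to a nonzero constant.
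\end{prop}
\begin{proof}
Let $\theta_1,\dots,\theta_n$ be an $\ff_p$-basis of $\ff_{p^n}$, and let $\varepsilon:S\to\ff_{p^n}$ be the ring homomorphism with $\varepsilon(X_i)=0$ and $\varepsilon(Y_i)=\theta_i$.
Then $\varepsilon(\Phi)=\det(\theta_i^{p^j})^{p-1}\neq0$.
Let $D$ be a word of maximal length such that $\varepsilon(D\Phi)\neq0$.
We set $f=D\Phi$ and $r=\deg f$. We need to show that $r=0$.

Let $J$ be the set of all $g\in S$ such that $\varepsilon(D'g)=0$ for every word $D'$, including the empty one.
It is stable under the operators $\Delta_v$.
The rule $\Delta_v(hg)=(\Delta_vh)g+(T_vh)\Delta_vg$ shows that $J$ is an ideal.
Since $T_v=1+v\Delta_v$, it follows that $J$ is stable under $\Sp(V)$.
By the choice of $D$, we have $\Delta_vf\in J$ for all $v$.
Hence $f$ is invariant under $\Sp(V)$ modulo $J$, and in particular
$$\varepsilon(\gamma f)=\varepsilon(f)\neq0\quad\text{for all }\gamma\in\Sp(V).$$

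Let $\gamma$ map $X_1$ to $Y_1$ and $Y_1$ to $-X_1$ and fix the other variables.
Since $Y_1$ divides $\Phi$, we have $\varepsilon(\gamma\Phi)=0$. Thus $D$ is not the empty word, whereby $r<d$.

Consider $\theta\in\mg{\ff}_{p^n}$.
Multiplication by $\theta$ defines, via $\varepsilon$, an automorphism of the span of $Y_1,\dots,Y_n$.
It extends to an element $\gamma\in\Sp(V)$ that preserves the span of $X_1,\dots,X_n$.
Then $\varepsilon(\gamma f)=\theta^r\varepsilon(f)$, so $\theta^r=1$.
Therefore $p^n-1$ divides $r$.

Finally, $\Delta_{X_i}f\equiv-\partial f/\partial Y_i$ modulo $X_i$, so $\varepsilon(\partial f/\partial Y_i)=0$ for all $i$.
Euler's identity yields that $r\cdot\varepsilon(f)=0$, so $p$ divides $r$.
Hence $d$ divides $r$, and we conclude that $r=0$.
\end{proof}

For a variety $Z$, we denote by $\Ch(Z)$ its Chow group modulo $p$.
For the rest of this section we assume that $\zeta\in F$. We fix a field extension $K/F$ and a sum of $n$ symbols $\beta\in k_2F$ such that $\ind\beta_K=p^n$.

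A \emph{family of presentations of $\beta$} consists of a smooth projective geometrically integral $F$-variety $\bar B$ having an $F$-point, line bundles $\mc L_i,\mc M_i$ on $\bar B$, and sections $b_i$ of $\mc L_i^{\otimes p}$ and $c_i$ of $\mc M_i^{\otimes p}$ for $1\leq i\leq n$.
Denoting by $B\subseteq\bar B$ the open set where none of these sections vanishes, we require the following:
\begin{enumerate}[$(i)$]
\item For every field extension $L/F$ and every $L$-point of $B$, the values of the sections, which are well-defined in $\mg L/L^{\times p}$, satisfy $\sum_{i=1}^n\{b_i,c_i\}=\beta_L$.
\item Every $K$-point of $\bar B$ lies in $B$.
\end{enumerate}
We denote by $x_i,y_i\in\Ch^1(\bar B)$ the first Chern classes of $\mc L_i$ and $\mc M_i$.
For $f\in S$, we write $f(x,y)\in\Ch(\bar B)$ for the value of $f$ at these classes.

\begin{lem}\label{move}
Let $\bar B$ be a family of presentations of $\beta$ and let $v\in V$ be nonzero.
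There exist a projective bundle $\pi:\bar B'\to\bar B$ of relative dimension $p-1$, a family of presentations of $\beta$ on $\bar B'$, with classes $x_i',y_i'$, and an element $e\in\Ch^{p-2}(\bar B')$ such that
$$\pi_*\bigl(e\cdot f(x',y')\bigr)=(\Delta_vf)(x,y)\quad\text{for all }f\in S.$$
\end{lem}
\begin{proof}
We write $v=\sum_i(k_iX_i+l_iY_i)$ with $0\leq k_i,l_i<p$ and set
$$\mc N=\bigotimes_i\mc L_i^{\otimes k_i}\otimes\mc M_i^{\otimes l_i}\qquad\text{and}\qquad s=(-1)^{\sum_ik_il_i}\prod_ib_i^{k_i}c_i^{l_i}.$$
Then $s$ is a section of $\mc N^{\otimes p}$. It turns $\mc E=\bigoplus_{j=0}^{p-1}\mc N^{\otimes-j}$ into an algebra, which is locally given by adjoining a $p$-th root of $s$.
Let $\bar B'$ be the bundle of lines in $\mc E$.
The norm form of $\mc E$ is a section $N$ of $\mc O(p)$ on $\bar B'$.
We set
$$b_i'=b_iN^{l_i},\qquad c_i'=c_iN^{(p-1)k_i},$$
and accordingly $\mc L_i'=\pi^*\mc L_i\otimes\mc O(l_i)$ and $\mc M_i'=\pi^*\mc M_i\otimes\mc O((p-1)k_i)$.
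Then $B'$ is the part of $\pi^{-1}(B)$ where $N\neq0$.

At a point of $B'$, we have $\{N,N\}=\{N,-1\}$ and hence
$$\sum_i\{b_i',c_i'\}=\sum_i\{b_i,c_i\}+\{N,s\}.$$
The last symbol is zero, because $N$ is a norm from the algebra obtained by adjoining a $p$-th root of $s$. This shows $(i)$.

A $K$-point of $\bar B'$ lies over a $K$-point of $B$.
At that point, $\bigotimes_i(b_i,c_i)_K$ has index $p^n$, so it is a division algebra.
The monomial in its standard generators with exponents $k_i,l_i$ is not central, and its $p$-th power is $s$ if $p=2$ and $\pm s$ if $p$ is odd.
Hence $s\notin K^{\times p}$. Thus the fibre of $\mc E$ is a field, and its norm form is anisotropic. This shows $(ii)$.

Let $h\in\Ch^1(\bar B')$ be the class of $\mc O(1)$ and $z=v(x,y)$ the class of $\mc N$.
Then $\prod_{j\in\ff_p}(h-jz)=0$. We set $e=\prod_{j\neq0,1}(h-jz)$, so that $\pi_*(e)=0$, $\pi_*(eh)=1$ and $eh(h-z)=0$.
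Given $f\in S$, consider the polynomial $g(T)=f(X_i+l_iT,\,Y_i-k_iT)\in S[T]$.
Since $g(0)=f$ and $g(v)=T_vf$, we have $g(T)\equiv f+T\cdot\Delta_vf$ modulo $T(T-v)$.
As $x_i'=x_i+l_ih$ and $y_i'=y_i-k_ih$, the claimed formula follows.
\end{proof}

\begin{cor}\label{family}
There exist a family of presentations $\bar B$ of $\beta$ and $\gamma\in\Ch(\bar B)$ such that $\gamma\cdot\Phi(x,y)$ is the class of a zero-cycle of degree prime to $p$.
\end{cor}
\begin{proof}
Let $\Delta_{v_1}\cdots\Delta_{v_d}$ be a word as in Proposition~\ref{word}.
Any presentation of $\beta$ as a sum of $n$ symbols defines a family on $\Spec F$.
We apply Lemma~\ref{move} successively to $v_1,\dots,v_d$, and we let $\gamma$ be the product of the pull-backs of the resulting classes $e$.
Then $\dim\bar B=d(p-1)$ and $\gamma$ has codimension $d(p-2)$.
By the projection formula, $\gamma\cdot\Phi(x,y)$ has degree $\Delta_{v_1}\cdots\Delta_{v_d}\Phi\neq0$ in $\ff_p$.
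\end{proof}

\section{A cycle on a product of Severi-Brauer schemes}\label{S:cycle}

In this section $F$ is perfect and contains $\zeta$.
For a smooth simplicial $F$-scheme $\mc Z$, we denote by $H^{m,w}(\mc Z)$ the motivic cohomology with coefficients in $\zz/p$.
For a smooth scheme $Z$, we have $H^{2w,w}(Z)=\Ch^w(Z)$ and $H^{1,1}(Z)=H^1_{\et}(Z,\mu_p)$, and $H^{m,w}(Z)=0$ for $m>2w$. The last assertion also holds with integral coefficients, and $\zz(1)=\gm[-1]$; see \cite{MVW06}.

\begin{thm}[Voevodsky]\label{BL}
The natural map $H^{w+1,w}(\mc Z)\to H^{w+1}_{\et}(\mc Z,\mu_p^{\otimes w})$ is injective.
Its image consists of the classes that vanish at the generic points of $\mc Z_0$.
\end{thm}
\begin{proof}
By \cite{Voe11}, the motivic complex $\zz/p(w)$ is the truncation in degrees $\leq w$ of the derived direct image of $\mu_p^{\otimes w}$ on the Zariski site.
Hence the map is injective, and its cokernel embeds into the group of sections over $\mc Z_0$ of the next cohomology sheaf.
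By the Bloch-Ogus theorem, such sections are determined at the generic points.
\end{proof}

We use the Bockstein operation $\Q$, of bidegree $(1,0)$, and the reduced powers $\St^k$, of bidegree $(2k(p-1),k(p-1))$.
They have the following properties; see \cite[Sections 8 and 9]{Voe03a}.
They commute with pull-backs and with suspension, and $\Q$ is a graded derivation with $\Q^2=0$.
We have $\St^1(fg)=\St^1(f)g+f\,\St^1(g)$ whenever $\Q f=0$ or $\Q g=0$.
On $H^{1,1}$ we have $\St^1=0$, and on $H^{2,1}$ the operation $\St^1$ is the $p$-th power.
For a smooth scheme $Z$, the sum $\sum_k\St^k$ is a ring endomorphism of $\Ch(Z)$ that maps $h\in\Ch^1(Z)$ to $h+h^p$.

We consider the following situation.
Let $a\in\mg F\smallsetminus F^{\times p}$ and $K=F(\sqrt[p]a)$.
Let $B$ be a smooth geometrically integral $F$-variety with line bundles $\mc L_i,\mc M_i$ and nowhere vanishing sections $b_i$ of $\mc L_i^{\otimes p}$ and $c_i$ of $\mc M_i^{\otimes p}$ for $1\leq i\leq n$.
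As before, $x_i,y_i\in\Ch^1(B)$ are the classes of $\mc L_i,\mc M_i$.
We view $b_i$ and $c_i$ also as elements of $H^{1,1}(B)$. Then $\Q c_i=\pm y_i$, with a sign that depends only on conventions.

Let $A_i$ be the Azumaya symbol algebra $(a,b_i)$ over $B$ and $W_i\to B$ its Severi-Brauer scheme.
We set
$$W=W_1\times_B\dots\times_BW_n$$
and let $\pi:W\to B$ be the projection.
Over $B_K$, the algebra $A_i$ is the endomorphism algebra of $\bigoplus_{j=0}^{p-1}\mc L_i^{\otimes-j}$.
Thus $(W_i)_K\to B_K$ is a projective bundle that has a section, and the class $\eta_i$ of its bundle $\mc O(1)$ satisfies
\begin{equation}\label{eta}
\eta_i^p=x_i^{p-1}\eta_i\quad\text{in }\Ch((W_i)_K).
\end{equation}

\begin{prop}\label{omega}
Assume that none of $A_1,\dots,A_n$ is split over $F(B)$ and that $\sum_i\{a,b_i,c_i\}=0$ in $k_3F(B)$.
Then there exist $\omega\in\Ch^{p+1}(W)$ and $m_1,\dots,m_n\in\mg\ff_p$ such that
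$$\omega_K\equiv\sum_{i=1}^nm_i\,(\eta_iy_i^p-\eta_i^py_i)\mod\pi^*\Ch(B_K).$$
\end{prop}
\begin{proof}
For a smooth surjective morphism $Z\to B$, let $\check C(Z)$ be the \v Cech simplicial scheme, whose terms are the fibre powers of $Z$ over $B$. It has the same \'etale cohomology as $B$.
Let $\Gamma(Z)$ be the simplicial scheme obtained by gluing $(Z\times_BZ)\times\Delta^1$ to $Z$ along the two projections.
There is a natural map $\Gamma(Z)\to\check C(Z)$.
With coefficients in $\zz$ or $\zz/p$, we have the exact sequence
$$H^{m,w}(Z)\xrightarrow{\pr_1^*-\pr_2^*}H^{m,w}(Z\times_BZ)\xrightarrow{\ \partial\ }H^{m+1,w}(\Gamma(Z))\longrightarrow H^{m+1,w}(Z).$$
The map $\partial$ is $\Ch(B)$-linear and commutes with $\St^1$.
It is surjective for $m=2w$, and $H^{2w+2,w}(\Gamma(Z))=0$.

\smallskip
\emph{Step 1.}
Let $r_i=(a)\cup b_i\in H^2_{\et}(B,\mu_p)$, where one factor $\mu_p$ is identified with $\zz/p$ by means of $\zeta$.
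Its image in the Brauer group of $F(B)$ is $\pm[A_i]$, so $r_i$ vanishes at the generic point of $W_i$.
By Theorem~\ref{BL}, it comes from a class $H_i\in H^{2,1}(\check C(W_i))$.
Let $\nu_i\in H^{3,1}(\check C(W_i),\zz)$ be the integral Bockstein of $H_i$.
We choose $\rho_i\in\Pic(W_i\times_BW_i)$ such that $\nu_i$ restricts to $\partial\rho_i$ on $\Gamma(W_i)$.
We claim that $\rho_i$ has bidegree $(m_i,-m_i)$ on the geometric fibres, for an integer $m_i$ prime to $p$.

To see this, we restrict to the generic point of $B$.
Let $Z$ be the generic fibre of $W_i$. It is the Severi-Brauer variety of a division algebra of degree $p$ over $F(B)$.
The class $\nu_i\in H^2_{\mathrm{Zar}}(\check C(Z),\gm)$ is nonzero, because its image in $H^2_{\et}(\check C(Z),\gm)=\Br(F(B))$ is $\pm[A_i]$.
The units on every power of $Z$ are constant.
Hence the spectral sequence of the simplicial scheme identifies $H^2_{\mathrm{Zar}}(\check C(Z),\gm)$ with the first cohomology group of the complex
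$$\Pic(Z)\to\Pic(Z^2)\to\Pic(Z^3),$$
and $\nu_i$ with the class of $\rho_i$.
Now $\Pic(Z^s)$ is the group of $s$-tuples of integers whose sum is divisible by $p$.
The cocycles are the pairs $(m,-m)$, and such a pair is a coboundary if and only if $p$ divides $m$. This proves the claim.

\smallskip
\emph{Step 2.}
We pull all classes back to $\check C(W)$ and reduce them modulo $p$, so that $\nu_i=\Q H_i$. We set
$$\delta=\sum_iH_ic_i\in H^{3,2}(\check C(W)).$$
The image of $\delta$ in \'etale cohomology is the pull-back of $\sum_ir_i\cup c_i\in H^3_{\et}(B,\mu_p^{\otimes2})$.
By the hypothesis, the latter class vanishes at the generic point of $B$.
Applying Theorem~\ref{BL} to $B$ and then to $\check C(W)$, we obtain that $\delta$ is the pull-back of an element of $H^{3,2}(B)$.
Since $H^{2p+3,p+1}(B)=0$, we conclude that
$$\Q\St^1\Q(\delta)=0.$$

\smallskip
\emph{Step 3.}
We compute this class on $\Gamma(W)$. We drop the index $i$ and set $t=\Q c=\pm y$.
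We have $\Q(Hc)=\nu c+Ht$. As $\Q\nu=0$, $\Q t=0$ and $\St^1c=0$, this gives
$$\St^1\Q(Hc)=(\St^1\nu)\,c+H^pt+Ht^p.$$
We have $\Q(H^p)=0$, and $\Q\St^1\nu\in H^{2p+2,p}(\Gamma(W))=0$.
Furthermore $\nu=\partial\rho$ and $\St^1\nu=\partial(\rho^p)$. Therefore
$$\Q\St^1\Q(Hc)=\nu t^p-(\St^1\nu)\,t=\pm\,\partial(\rho y^p-\rho^py).$$
By Step 2 and the exact sequence, there exists $\omega\in\Ch^{p+1}(W)$ such that
$$\pr_1^*\omega-\pr_2^*\omega=\sum_i(\rho_iy_i^p-\rho_i^py_i)\quad\text{in }\Ch(W\times_BW).$$

Let $s$ be a section of $W_K\to B_K$.
We extend scalars to $K$ and pull this equation back along $(\mathsf{id},s\circ\pi):W_K\to(W\times_BW)_K$.
By Step 1, the pull-back of $\rho_i$ is congruent to $m_i\eta_i$ modulo $\pi^*\Ch^1(B_K)$.
As the $p$-th power map is additive and $m_i^p=m_i$ in $\ff_p$, the statement follows.
\end{proof}

The following identity is known; see \cite{Gly98}. We recall the short argument.

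\begin{lem}\label{glynn}
Let $M$ be an $n\times n$ matrix over a commutative $\ff_p$-algebra.
The coefficient of $(T_1\cdots T_n)^{p-1}$ in $\prod_j\bigl(\sum_iM_{ij}T_i\bigr)^{p-1}$ is $(\det M)^{p-1}$.
\end{lem}
\begin{proof}
We may take $M$ to be the generic matrix and work over an algebraically closed field.
Linear substitutions preserve the ideal $(T_1^p,\dots,T_n^p)$.
The component of top degree of the quotient ring is spanned by $(T_1\cdots T_n)^{p-1}$, and $M$ acts on it by the coefficient in question.
This defines a character of $\mathsf{GL}_n$, which equals $\det^{p-1}$ on diagonal matrices and hence everywhere.
\end{proof}

\begin{cor}\label{push}
Under the hypotheses of Proposition~\ref{omega}, there exists $\xi\in\Ch(W)$ such that $(\pi_*\xi)_K=\Phi(x,y)$ in $\Ch^d(B_K)$.
\end{cor}
\begin{proof}
We set $\omega_1=\omega$ and $\omega_{j+1}=\St^{p^j}(\omega_j)\in\Ch^{p^{j+1}+1}(W)$ for $j\geq1$.
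For classes $\eta,y$ of codimension $1$ and $j\geq1$, we have $\St^{p^j}(\eta y^{p^j})=\eta y^{p^{j+1}}$.
By induction and \eqref{eta}, we obtain that, modulo $\pi^*\Ch(B_K)$,
$$(\omega_j)_K\equiv\sum_im_i\bigl(\eta_iy_i^{p^j}-\eta_i^{p^j}y_i\bigr)=\sum_im_i\bigl(y_i^{p^j}-y_ix_i^{p^j-1}\bigr)\eta_i.$$
We set $\xi=(\omega_1\cdots\omega_n)^{p-1}$.
Then $\xi_K$ is a polynomial of degree at most $n(p-1)$ in $\eta_1,\dots,\eta_n$ with coefficients in $\Ch(B_K)$.
A monomial in which some $\eta_i$ has exponent less than $p-1$ is killed by $\pi_*$, and $\pi_*(\eta_1\cdots\eta_n)^{p-1}=1$.
As $m_i^{p-1}=1$, the statement follows by Lemma~\ref{glynn}.
\end{proof}

\section{Multiplication by an element of degree one}\label{S:proof}

We first prove Theorem~\ref{main} under an additional hypothesis on the index.

\begin{prop}\label{division}
Assume that $F$ is $p$-special. Let $a\in\mg F\smallsetminus F^{\times p}$ and $K=F(\sqrt[p]a)$.
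Let $\beta\in k_2F$ be a sum of $n$ symbols such that $\{a\}\cdot\beta=0$ and $\ind\beta_K=p^n$.
Then the conclusion of Theorem~\ref{main} holds.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
It suffices to find a presentation $\beta=\sum_{i=1}^n\{b_i,c_i\}$ in which $\{a,b_i\}=0$ for one index $i$, because then $\beta-\{b_i,c_i\}$ satisfies the hypotheses with $n-1$ in place of $n$.
Suppose that there is no such presentation.

We choose $\bar B$ and $\gamma$ as in Corollary~\ref{family} and form $\pi:W\to B$ as in Section~\ref{S:cycle}.
By condition $(ii)$, the variety $B$ has an $F$-point.
By condition $(i)$ and our supposition, none of the algebras $A_i$ is split at that point. Since $B$ is smooth, none of them is split over $F(B)$.
By $(i)$, we also have $\sum_i\{a,b_i,c_i\}=\{a\}\cdot\beta_{F(B)}=0$.
Hence we obtain a class $\xi$ as in Corollary~\ref{push}.

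Let $z$ be a zero-cycle on $W$ that represents $\xi\cdot\pi^*(\gamma|_B)$.
Then $(\pi_*z)_K$ represents the restriction of $\gamma\cdot\Phi(x,y)$ to $B_K$.
The field $K$ is $p$-special, and $\bar B_K\smallsetminus B_K$ has no $K$-point.
Hence all closed points of $\bar B_K\smallsetminus B_K$ have degree divisible by $p$, and the degree map $\Ch_0(\bar B_K)\to\ff_p$ factors through $\Ch_0(B_K)$.
It follows that the degree of $z$ over $F$ is prime to $p$.

As $F$ is $p$-special, we conclude that $W$ has an $F$-point.
Its image in $B$ yields a presentation of $\beta$ with $\{a,b_i\}=0$ for all $i$. This is a contradiction.
\end{proof}

\begin{thm}[Voevodsky, Bass-Tate]\label{exact}
Assume that $F$ is $p$-special. Let $a\in\mg F\smallsetminus F^{\times p}$ and $K=F(\sqrt[p]a)$. The sequence
$$k_2K\xrightarrow{\ \N_{K/F}\ }k_2F\xrightarrow{\ \{a\}\ }k_3F\longrightarrow k_3K$$
is exact, and $k_2K$ is generated by the symbols $\{z,t\}$ with $z\in\mg K$ and $t\in\mg F$.
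\end{thm}
\begin{proof}
See \cite[Proposition 5.2]{Voe03b} together with the norm residue theorem \cite{Voe11} for the first part, and \cite[Corollary I.5.3]{BT73} for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $a\notin F^{\times p}$. We set $K=F(\sqrt[p]a)$.
By the hypothesis and Theorem~\ref{exact}, we can write
\begin{equation}\label{two}
\beta=\sum_{i=1}^n\{b_i,c_i\}=\sum_{j=1}^m\{\N_{K/F}(z_j),t_j\}
\end{equation}
with $b_i,c_i,t_j\in\mg F$, $z_j\in\mg K$ and $m\geq n$.
We will deform these data to a situation where Proposition~\ref{division} applies.

Let $T=\gm^{2n}\times(\mathsf R_{K/F}\gm\times\gm)^m$, with coordinates $\tilde b_i,\tilde c_i,\tilde z_j,\tilde t_j$.
Let $Z\to T$ be the Severi-Brauer scheme of the Azumaya algebra
$$\bigotimes_{i=1}^n(\tilde b_i,\tilde c_i)\otimes\bigotimes_{j=1}^m\bigl(\N_{K/F}(\tilde z_j),\tilde t_j\bigr)^{\mathrm{op}}.$$
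Then $Z$ is smooth and geometrically integral.
By \eqref{two}, it has an $F$-point $o$ lying over $(b_i,c_i,z_j,t_j)$.
We set $L=F(Z)$ and $\tilde\beta=\sum_i\{\tilde b_i,\tilde c_i\}\in k_2L$.
Then $\tilde\beta=\sum_j\{\N_{K/F}(\tilde z_j),\tilde t_j\}$, so $\{a\}\cdot\tilde\beta=0$.

We claim that $\ind\tilde\beta_{KL}=p^n$.
Consider the subvariety of $T_K$ given by $\tilde b_i=\N_{K/F}(\tilde z_i)$ and $\tilde c_i=\tilde t_i$ for $i\leq n$ and $\tilde z_j=1$ for $j>n$.
Its function field is a rational function field over $K$ in which $\tilde b_1,\tilde c_1,\dots,\tilde b_n,\tilde c_n$ are part of a system of independent variables.
Over this field, $\bigotimes_i(\tilde b_i,\tilde c_i)$ is a division algebra, and $Z$ has a point lying over the generic point of the subvariety.
As $Z_K$ is smooth, the index of an Azumaya algebra at any point divides its index at the generic point. This proves the claim.

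We may thus apply Proposition~\ref{division} over $L^{(p)}$.
We obtain a finite extension $L'/L$ of degree prime to $p$ and elements $b_i',c_i'\in\mg{L'}$ such that $\tilde\beta_{L'}=\sum_{i=1}^n\{b_i',c_i'\}$ and $\{a,b_i'\}=0$ for all $i$.

A regular system of parameters at $o$ gives an embedding of $L$ into an iterated Laurent series field $\Omega=F(\!(u_1)\!)\dots(\!(u_r)\!)$, whose natural valuation dominates the local ring of $o$.
Since $[L':L]$ is prime to $p$, we can embed $L'$ over $L$ into a finite extension $\Omega'/\Omega$ of degree prime to $p$.
The valuation extends to $\Omega'$, with value group isomorphic to $\zz^r$. The residue degree is prime to $p$, so the residue field is $F$.
We extend the residue map on units to a group homomorphism $\varphi:\mg{\Omega'}\to\mg F$.
For $x\in\Omega'\smallsetminus\{0,1\}$, either one of $\varphi(x)$ and $\varphi(1-x)$ equals $1$, or their sum is $0$ or $1$.
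Hence $\varphi$ induces a homomorphism $k_2\Omega'\to k_2F$.
Since $\varphi(a)=a$, $\varphi(\tilde b_i)=b_i$ and $\varphi(\tilde c_i)=c_i$, we conclude that $\beta=\sum_{i=1}^n\{\varphi(b_i'),\varphi(c_i')\}$ and $\{a,\varphi(b_i')\}=0$ for all $i$.
\end{proof}

\section{Bounding the index without roots of unity}\label{S:index}

We begin with exponent $p^2$, where no loss occurs in comparison with the case where $F$ contains all roots of unity.

\begin{thm}\label{p2}
Assume that $F$ is $p$-special. Let $\alpha\in\Br_{p^2}(F)$ and assume that $p\alpha$ is a sum of $n$ symbols.
Then $p\alpha=\sum_{i=1}^n\{b_i,c_i\}$ for certain $b_i,c_i\in\mg F$ with $\{\zeta,b_i\}=0$.
Furthermore, $\alpha$ is congruent modulo $\Br_p(F)$ to a sum of at most $n$ classes of cyclic algebras of degree $p^2$.
\end{thm}
\begin{proof}
The Galois group of $F$ acts on $\mu_{p^2}$ by $1+p\chi$, where $\chi\in H^1(F,\zz/p)$ is a nonzero multiple of the Kummer class of $\zeta$. It acts on $\mu_{p^2}^{\otimes2}$ by $1+2p\chi$.
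Both modules are extensions of $\zz/p$ by $\zz/p$, and their connecting maps $H^2(F,\zz/p)\to H^3(F,\zz/p)$ differ by the cup product with $\pm\chi$.
The connecting map for $\mu_{p^2}^{\otimes2}$ vanishes on symbols, so it is zero by Theorem~\ref{MS}.
The one for $\mu_{p^2}$ vanishes on $p\alpha$.
By the norm residue theorem, it follows that $\{\zeta\}\cdot p\alpha=0$ in $k_3F$.
Theorem~\ref{main} now yields the first part.

If $\{b_i,c_i\}\neq0$, then $F(\sqrt[p]{b_i})/F$ is a cyclic extension of degree $p$ from which $\zeta$ is a norm.
By Albert's lifting criterion \cite[Corollary 2.3]{BB23}, we have $\{b_i,c_i\}=p\gamma_i$ for the class $\gamma_i$ of a cyclic algebra of degree $p^2$.
Subtracting these classes from $\alpha$ leaves an element of $\Br_p(F)$.
\end{proof}

\begin{cor}\label{Cp2}
If $F$ is $p$-special, then $\lambda_{p^2}(F)\leq2\lambda_p(F)$, and $\ind\alpha\leq p^{3\lambda_p(F)}$ for all $\alpha\in\Br_{p^2}(F)$.
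If $F$ is $2$-special, then $\mu(F)\leq\lambda_2(F)$.
\end{cor}
\begin{proof}
This follows from Theorem~\ref{p2}. For the last part, note that $\{-1,b\}=0$ if and only if $b$ is a sum of two squares.
\end{proof}

For higher exponents we go through finite field extensions.
The next result may be compared with Leep's linear bound for the $u$-invariant \cite{Lee84}.

\begin{thm}\label{growth}
Assume that $F$ is $p$-special. For every finite field extension $L/F$, we have $\lambda_p(L)\leq[L:F]\cdot\lambda_p(F)$.
\end{thm}
\begin{proof}
The extension $L/F$ is a tower of cyclic extensions of degree $p$ between $p$-special fields.
We may therefore assume that $L=F(\sqrt[p]a)$ has degree $p$ over $F$, and that $n=\lambda_p(F)$ is finite.
Let $\sigma$ generate the Galois group of $L/F$.
Let $\Sigma\subseteq k_2L$ be the set of sums of $n$ symbols $\{z,t\}$ with $z\in\mg L$ and $t\in\mg F$.
Then $(\sigma-1)\Sigma\subseteq\Sigma$, and $\Sigma$ contains the image $R$ of $k_2F$.

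Consider $\delta\in k_2L$. Since $\{a\}\cdot\N_{L/F}(\delta)=0$, Theorem~\ref{main} yields that $\N_{L/F}(\delta)=\sum_{i=1}^n\{\N_{L/F}(z_i),t_i\}$ for some $z_i\in\mg L$ and $t_i\in\mg F$.
So $\delta$ differs from an element of $\Sigma$ by an element of norm zero.
If an element of $K_2L$ has norm $p\gamma$ with $\gamma\in K_2F$, then its difference with $\gamma_L$ lies in $(\sigma-1)K_2L$, by Theorem~\ref{MS}. Hence
$$k_2L=\Sigma+R+(\sigma-1)k_2L.$$
We apply this $p-1$ times.
Since $(\sigma-1)R=0$ and $(\sigma-1)^{p-1}=1+\sigma+\dots+\sigma^{p-1}$ maps $k_2L$ into $R$, we obtain that every element of $k_2L$ is a sum of $p-1$ elements of $\Sigma$ and one element of $R$.
Thus it is a sum of $pn$ symbols.
\end{proof}

\begin{thm}\label{index}
Let $F$ be any field of characteristic different from $p$ and set $\lambda=\lambda_p(F^{(p)})$.
Let $e\geq1$ and $\alpha\in\Br_{p^e}(F)$. Then $\ind\alpha=p^n$ for some $n\in\nat$ with
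$$n\leq e-1+p^{e-1}\cdot\tfrac{e(e+1)}2\cdot\lambda.$$
If $e=2$, then $n\leq3\lambda$.
\end{thm}
\begin{proof}
We may replace $F$ by $F^{(p)}$. The last part then follows from Corollary~\ref{Cp2}.
Let $L$ be obtained from $F$ by adjoining a primitive $p^e$-th root of unity. Then $[L:F]$ divides $p^{e-1}$, so $\lambda_p(L)\leq p^{e-1}\lambda$, by Theorem~\ref{growth}.
By \cite[Theorem 2.6]{BB23}, we have $\ind\alpha_L\leq p^{\frac{e(e+1)}2\lambda_p(L)}$.
It remains to note that $\ind\alpha$ divides $[L:F]\cdot\ind\alpha_L$.
\end{proof}

Note that $\lambda_p(F^{(p)})$ is at most the supremum of $\lambda_p(F')$ over the finite extensions $F'/F$ of degree prime to $p$.

\section{Generic splitting in degree $3$}\label{S:generic}

Theorem~\ref{main} expresses the relation $\{a\}\cdot\beta=0$ by the solvability of a system of polynomial equations whose size depends only on $n$ and $p$.
We now extend this to all relations in $k_3$. It is convenient to use ultraproducts.

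\begin{thm}\label{ultra}
Let $(F_\iota)$ be a family of $p$-special fields and $F^*$ its ultraproduct with respect to an ultrafilter $\mc U$.
The natural homomorphism $k_3F^*\to\prod_{\mc U}k_3F_\iota$ is injective.
\end{thm}
\begin{proof}
By \L o\'s's theorem, $F^*$ is $p$-special and of characteristic different from $p$, and every finite extension of $F^*$ is an ultraproduct of finite extensions of the fields $F_\iota$.
Let $u$ lie in the kernel. It vanishes over some extension $E/F^*$ of degree $p^r$ with $r\in\nat$.
We show that $u=0$ by induction on $r$, for all such ultraproducts at once.

Assume that $r\geq1$. Then $E$ contains an extension $K=F^*(\sqrt[p]a)$ of degree $p$, and $u_K=0$ by the induction hypothesis.
By Theorem~\ref{exact}, we have $u=\{a\}\cdot\beta$ with $\beta=\sum_{i=1}^n\{b_i,c_i\}$ for some $n\in\nat$ and $b_i,c_i\in F^{*\times}$.
For almost all $\iota$, the corresponding relation $\{a_\iota\}\cdot\beta_\iota=0$ holds in $k_3F_\iota$, so the conclusion of Theorem~\ref{main} holds for $a_\iota$ and $\beta_\iota$.
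By Theorem~\ref{MS}, this conclusion states the existence of $2n$ elements $b_i',c_i'$ for which the algebras $(a,b_i')$ are split and $\bigotimes_i(b_i,c_i)\simeq\bigotimes_i(b_i',c_i')$.
This is a first-order statement, so it holds in $F^*$.
Hence $u=\sum_i\{a,b_i',c_i'\}=0$.
\end{proof}

\begin{thm}\label{generic}
Let $F$ be any field of characteristic different from $p$ and let $u\in k_3F$.
There exists an $F$-scheme $X$ of finite type such that, for every field extension $L/F$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $u_L=0$.
\item $X$ has a point in a finite extension of $L$ of degree prime to $p$.
\end{enumerate}
\end{thm}
\begin{proof}
We say that a finitely generated $F$-algebra $R$ \emph{splits} $u$ if $u$ vanishes over every field that receives an $F$-homomorphism from $R$.
If $u_L=0$, then this follows from finitely many of the defining relations of $k_3L$. The elements occurring in them, together with their inverses, generate an $F$-subalgebra of $L$ that splits $u$.

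Let $\Lambda$ be a set of representatives for the isomorphism classes of algebras that split $u$.
For a finite subset $\iota\subseteq\Lambda$, let $X_\iota$ be the disjoint union of the schemes $\Spec R$ with $R\in\iota$.
Then $(ii)$ implies $(i)$ for $X_\iota$, by the transfer.

Suppose that the converse fails for every $\iota$.
Then for every $\iota$ there is a $p$-special field $L_\iota$ containing $F$ such that $u_{L_\iota}=0$ and $X_\iota(L_\iota)=\emptyset$.
We choose an ultrafilter that contains the set $\{\iota\mid R\in\iota\}$ for each $R\in\Lambda$, and we let $L^*$ be the ultraproduct of the fields $L_\iota$.
By Theorem~\ref{ultra}, we have $u_{L^*}=0$, so some $R\in\Lambda$ maps to $L^*$.
As $R$ is finitely presented, it maps to $L_\iota$ for almost all $\iota$, and in particular for some $\iota$ containing $R$. This is a contradiction.
\end{proof}

For $p=2$, we denote by $\I^rF$ the $r$-th power of the fundamental ideal of the Witt ring of $F$.

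\begin{cor}\label{pfister}
For every $m\in\nat$ there exists $N\in\nat$ with the following property.
For any field $F$ of characteristic different from $2$ and any $m$-dimensional quadratic form $q$ in $\I^4F$, there is a finite extension of $F$ of odd degree over which $q$ is Witt equivalent to a sum of at most $N$ forms similar to $4$-fold Pfister forms.
\end{cor}
\begin{proof}
Otherwise, for every $N\in\nat$ there exist a $2$-special field $F_N$ and an $m$-dimensional form $q_N$ in $\I^4F_N$ that is not Witt equivalent to such a sum.
Let $F^*$ be a nonprincipal ultraproduct of the fields $F_N$ and $q$ the form over $F^*$ given by the forms $q_N$.
By \L o\'s's theorem, $q$ has even dimension, trivial discriminant and trivial Clifford invariant, so $q$ lies in $\I^3F^*$, by Merkurjev's theorem.
Under the isomorphism $\I^3F^*/\I^4F^*\simeq k_3F^*$ of \cite{OVV07}, the class of $q$ corresponds to an element $u$.
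An expression of $q$ in terms of $3$-fold Pfister forms descends to almost all $F_N$, so $u$ maps to zero in the ultraproduct of the groups $k_3F_N$.
By Theorem~\ref{ultra}, we have $u=0$, whereby $q$ lies in $\I^4F^*$.
Hence $q$ is Witt equivalent to a sum of $N_0$ forms similar to $4$-fold Pfister forms, for some $N_0\in\nat$.
The same then holds for $q_N$ for infinitely many $N$, which contradicts the choice of these forms.
\end{proof}

\end{document}
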